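# A quantum Miura formula for the orthosymplectic supersymmetric W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed product formula for free generators of the quantum principal supersymmetric W-algebras of $\mathfrak{osp}(2n\pm1|2n)$, $\mathfrak{osp}(2n|2n)$ and $\mathfrak{osp}(2n+2|2n)$. It holds in every rank and at every non-critical level. The same method gives free generators of the ordinary principal W-algebras of types B and C.

## 1. Introduction

### 1.1 Previous results

Let $\mathfrak g$ be a simple Lie superalgebra of type $\mathfrak{sl}$ or $\mathfrak{osp}$ with an odd principal nilpotent element $f$. Let $W^k=W^k(\bar{\mathfrak g},f)$ be its quantum supersymmetric (SUSY) W-algebra at level $k$.

- Ragoucy, Song and Suh [RSS] gave determinant formulas for free generators of the *classical* limit of $W^k$, for all such $\mathfrak g$. See also Suh [Su].
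- Molev, Ragoucy and Suh [MRS] proved that $W^k$ is freely generated, and found explicit quantum generators in type $\mathfrak{sl}$.
- Song [So] identified $W^k$, for generic $k$, with the joint kernel of screening operators.
- Tanabe [Ta], using the recursive method of [IIM], solved the screening equations for $\mathfrak{osp}(2n\pm1|2n)$ up to rank four, that is, up to $\mathfrak{osp}(5|4)$. To my knowledge this is the best previous explicit quantum result for these two series.

For ordinary principal W-algebras, quantum Miura constructions in all ranks are known in types A and D [LF, Pr]. In types B and C, the formulas of Molev and Ragoucy [MR] concern the classical limit.

The new result here is a quantum formula for all four orthosymplectic series of [RSS], with no bound on the rank and no genericity assumption on the level (Theorem 1). Theorem 2 does the same for ordinary W-algebras of types B and C. The generators are written in the free-field realization, which is faithful at these levels. The critical level is not treated.

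### 1.2 The formula

From now on $\mathfrak g$ is orthosymplectic of rank $N$. Choose an orthogonal basis $\epsilon_1,\dots,\epsilon_N$ of $\mathfrak h^*\cong\mathfrak h$ with $(\epsilon_i|\epsilon_i)=-(\epsilon_{i+1}|\epsilon_{i+1})$, such that the simple roots, all odd, are $\epsilon_i-\epsilon_{i+1}$ for $i<N$ and the following last root.

- **Type B:** the last root is $\epsilon_N$. Here $\mathfrak g=\mathfrak{osp}(2n-1|2n)$ if $N=2n-1$, and $\mathfrak g=\mathfrak{osp}(2n+1|2n)$ if $N=2n$.
- **Type D:** the last root is $\epsilon_{N-1}+\epsilon_N$. Here $\mathfrak g=\mathfrak{osp}(2n|2n)$ if $N=2n$, and $\mathfrak g=\mathfrak{osp}(2n+2|2n)$ if $N=2n+1$.

For $k\ne-h^\vee$ put
$$a=\frac{(\epsilon_N|\epsilon_N)}{k+h^\vee},\qquad a_i=(-1)^{N-i}a\quad(0\le i\le N).$$

Let $\phi_1,\dots,\phi_N$ be even symbols and $D$ an odd derivation. Write $\partial=D^2$, $\psi_i=D\phi_i$ and $J_i=\partial\phi_i$. The free supercommutative algebra $\mathcal F=\mathbb C[D^r\phi_i:r\ge1]$ is the state space of the SUSY Heisenberg vertex algebra with
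$$\psi_i(z)\psi_l(w)\sim\frac{a_i\delta_{il}}{z-w},\qquad J_i(z)J_l(w)\sim\frac{a_i\delta_{il}}{(z-w)^2}.$$
Juxtaposition of states always means the supercommutative product. Let $\widetilde{\mathcal F}=\bigoplus_\lambda\mathcal Fe^\lambda$, where $\lambda\in\bigoplus_i\mathbb Z\phi_i$. Give $D^r\phi_i$ weight $r/2$ and $e^\lambda$ weight $0$.

Let $q$ be an even variable and $\eta$ an odd one. Let $\mathcal M$ be the space of series
$$A+\eta B,\qquad A\in\widetilde{\mathcal F}[[q^2]],\quad B\in q\widetilde{\mathcal F}[[q^2]],$$
in which the coefficient of $q^n$ has weight $n$ and that of $\eta q^n$ has weight $n+\frac12$. For $b,s\in\mathbb C$ define a weighted shift $y_{b,s}$ by
$$y_{b,s}\,q^{n-1}=[n]_{b,s}\,q^n,\qquad [n]_{b,s}=s+n+(-1)^nb.$$
Define even operators on $\mathcal M$ by
$$\mathsf E_i(b,s)=\exp\Big(2\sum_{r\ge0}\frac{(\partial^{2r}\phi_i)}{(2r)!}\,y_{b,s}^{2r}+2\eta\sum_{r\ge0}\frac{(\partial^{2r+1}\psi_i)}{(2r+1)!}\,y_{b,s}^{2r+1}\Big),$$
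$$\mathsf H(A+\eta B)=(A-qDB)+\eta\,(qD^3A-B),\qquad \mathsf K_b=\mathsf H\,(1-q^2\partial^2)^{b-1}.$$
The last factor is a binomial series. Put $s_N=0$ and
$$\begin{aligned}
\text{type B:}&\quad \mathsf R_i=\mathsf E_i(a_{i-1},s_{i-1})\,\mathsf K_{a_i}\,\mathsf E_i(a_i,s_i)^{-1},& s_{i-1}&=s_i+1-2a_i;\\
\text{type D:}&\quad \mathsf R_i=\mathsf E_i(a_{i-1},s_{i-1})^{-1}\,\mathsf H\,\mathsf E_i(a_i,s_i),& s_{i-1}&=s_i-1.
\end{aligned}$$
The factors $e^{\pm2\phi_i}$ cancel in $\mathsf R_i$. Hence
$$\boxed{\ \mathsf W:=\mathsf R_1\mathsf R_2\cdots\mathsf R_N\cdot1=1+\sum_{n\ge2\text{ even}}w_nq^n+\eta\sum_{n\text{ odd}}w_nq^n\ }\tag{1}$$
defines elements $w_n\in\mathcal F$. They are polynomial in $a$ and have weights $\frac32,2,\frac72,4,\dots$. In type D we also put
$$P=(D+\psi_1)(D+\psi_2)\cdots(D+\psi_N)\cdot1,$$
which has weight $N/2$.

A list of elements *freely generates* a SUSY vertex algebra if the ordered, normally ordered monomials in their $D$-derivatives, with no odd factor repeated, form a basis.

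**Theorem 1.** *Let $k\neq-h^\vee$. The Miura map embeds $W^k$ in $\mathcal F$, and its image contains every $w_n$. The image is freely generated by $w_1,\dots,w_N$ in type B, and by $w_1,\dots,w_{N-1},P$ in type D.*

**Example.** In type B let $G=J_N\psi_N+(1-a)\partial\psi_N$. For $N=1$, formula (1) gives $w_1=4G$. For $N=2$ it gives
$$\tfrac14w_1=J_1\psi_1+(2-a)\partial\psi_1-G,$$
$$\tfrac14w_2=(1+a)\big(J_1^2+(2-a)\partial J_1\big)+(2-a)(\partial\psi_1)\psi_1+2\psi_1G-aDG.$$

For the non-supersymmetric statement, let $\mathcal F^0=\mathbb C[\partial^rJ_i]$ with $J_i(z)J_l(w)\sim a\delta_{il}(z-w)^{-2}$. Let $\mathsf E^0_i(s)=\mathsf E_i(-a,s)|_{\eta=0}$, and put
$$\mathsf R_i^0=\mathsf E_i^0(s_{i-1})\,(1-q^2\partial^2)^{a-1}\,\mathsf E^0_i(s_i)^{-1},\qquad s_i=2(N-i)(1-a).$$
Each $\mathsf R_i^0$ is the identity at $a=1$. So
$$\mathsf R^0_1\cdots\mathsf R^0_N\cdot1=1+(a-1)\sum_{r\ge1}w^0_{2r}q^{2r}\tag{2}$$
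defines elements $w^0_{2r}\in\mathcal F^0$ that are polynomial in $a$.

**Theorem 2.** *Let $N\ge2$ and $a\ne0$. Then $w^0_2,w^0_4,\dots,w^0_{2N}$ freely generate, as an ordinary vertex algebra, the Miura image of the principal W-algebra $W^k(\mathfrak{so}_{2N+1})$ with $k+2N-1=1/a$. The same holds for $W^\ell(\mathfrak{sp}_{2N})$ with $\ell+N+1=a/2$.*

### 1.3 Sources of the ideas

In type D we follow Lukyanov and Fateev [LF], who obtain the generators of $W(\mathfrak{so}_{2N})$ from the operator product of a Pfaffian field with itself. Type B has no such field. There we use fractional powers and their integral kernels, as Procházka–Rapčák [PR] and Gaiotto–Rapčák [GR] do in type A. Our kernel is a two-particle integral of Dotsenko–Fateev type [DF]. Building orthosymplectic algebras from a chain of Fock spaces ending in a boundary is also the approach of [FJMV] to deformed W-algebras.

## 2. Screening operators and the Miura map

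### 2.1 Screening operators

For superpoints $Z=(z,\theta)$ and $Z'=(z',\theta')$ write $Z-Z'=z-z'-\theta\theta'$. This is antisymmetric in $Z,Z'$. For $v\in\widetilde{\mathcal F}$ put
$$v[Z]=e^{z\partial}(v+\theta Dv).$$
The map $v\mapsto v[Z]$ is multiplicative, and $(Dv)[Z]=(\partial_\theta+\theta\partial_z)v[Z]$. Identities between such series are read one weight of $\widetilde{\mathcal F}$ at a time, so all sums are finite.

Put $(\phi_i,\phi_l)=a_i\delta_{il}$. Let $\alpha_i$ be the $i$-th simple root with each $\epsilon_l$ replaced by $\phi_l$, and let $S_i=e^{-\alpha_i}$. The screening operator $Q_i:\mathcal F\to\mathcal FS_i$ is the super-residue of the vertex operator of $S_i$. With $U=(u,\upsilon)$, it is
$$Q_iv=\operatorname{res}_u\partial_\upsilon\big(S_i[U]\,\sigma_U(v)\big).\tag{3}$$
Here $\sigma_U$ is the algebra homomorphism defined by
$$\sigma_U\,\phi_l[Z]=\phi_l[Z]-(\alpha_i,\phi_l)\log(U-Z),$$
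expanded for large $u$. Thus $\sigma_U$ multiplies $e^\lambda[Z]$ by $(U-Z)^{-(\alpha_i,\lambda)}$.

The operator $Q_i$ is odd, lowers weight by $\frac12$, anticommutes with $D$, and is polynomial in $a$. Its kernel is a SUSY vertex subalgebra. If $(\alpha_i,\phi_l)=0$, then $Q_i$ supercommutes with multiplication by each $D^r\phi_l$, and so commutes with $\mathsf R_l$.

### 2.2 Quoted results

**(A)** [MRS, §4, in particular Theorem 4.11]. Let $V^k$ be the SUSY vertex algebra freely generated by the BRST currents $\mathcal J_x$, for $x$ in a basis of $\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$. It lies in a SUSY vertex algebra freely generated by these currents and ghosts $c^\beta$, one for each positive root vector $x_\beta$. The structure constants are polynomial in $k$. We have $W^k=\ker(d|_{V^k})$, where $d$ is an odd derivation anticommuting with $D$, and
$$d\mathcal J_x=\sum_{\beta>0}\Big(\pm{:}c^\beta\mathcal J_{\pi[x_\beta,x]}{:}\pm(f|[x_\beta,x])\,c^\beta\pm(k+h^\vee)(x_\beta|x)\,Dc^\beta\Big).\tag{4}$$
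Here $\pi$ is the projection onto $\mathfrak b_-$; the signs will not matter.

For every $k$, the algebra $W^k$ has one free generator of weight $\frac12-j$ for each basis vector of $\mathfrak g^f\cap\mathfrak g_j$. By [RSS, §§5–6], these are exactly the weights of the elements listed in Theorem 1.

**(B)** [So, Theorem 1.1]. The Miura map $\mu_k$ is the restriction to $W^k$ of the homomorphism $V^k\to\mathcal F$ given by $\mathcal J_{\epsilon_i}\mapsto(k+h^\vee)\psi_i$ and $\mathcal J_x\mapsto0$ for $x\in\mathfrak n_-$. For generic $k$, its image is $\bigcap_i\ker Q_i$.

### 2.3 From generic levels to all non-critical levels

For completeness we prove injectivity, adapting the argument for ordinary W-algebras [Ar, Na].

**Lemma 3.** *The map $\mu_k$ is injective for $k\ne-h^\vee$.*

*Proof.* Use Li's decreasing filtration by the number of $\partial$'s [Li]. The associated graded algebra is the free supercommutative algebra on the $\partial^r\mathcal J_x$, $\partial^rD\mathcal J_x$, $\partial^rc^\beta$ and $\partial^rDc^\beta$. Both $d$ and $\mu_k$ preserve the filtration.

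Let $v$ be the symbol of an element of $\ker\mu_k$. It is a polynomial in the $\partial^r\mathcal J_x$ and $\partial^rD\mathcal J_x$ with $r\le r_0$, for some $r_0$. Call these coordinates *normal* if $x\in\mathfrak n_-$ and *tangential* if $x\in\mathfrak h$. Then $v$ lies in the ideal $I$ generated by the normal coordinates. The coefficients of the ghost variables in $\operatorname{gr}d$ are vector fields that kill $v$.

Take a point $o$ where all coordinates vanish except the $D\mathcal J_h$ with $h\in\mathfrak h$, and where $D\mathcal J_{[x_\gamma,x_{-\gamma}]}\neq0$ for all $\gamma>0$. By (4), at $o$ we have
$$\begin{aligned}
(\operatorname{gr}d)\,\partial^r\mathcal J_{x_{-\gamma}}&=\pm(k+h^\vee)(x_\gamma|x_{-\gamma})\,\partial^rDc^\gamma+\cdots,\\
(\operatorname{gr}d)\,\partial^rD\mathcal J_{x_{-\gamma}}&=\pm D\mathcal J_{[x_\gamma,x_{-\gamma}]}\,\partial^rc^\gamma+\cdots.
\end{aligned}$$
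The omitted terms involve only ghosts of roots of greater height. This system is triangular with nonzero diagonal. So, in the local ring at $o$, each normal derivative of $v$ is a linear combination of its tangential derivatives.

If $v\in I^m$ with $m\ge1$, its tangential derivatives lie in $I^m$. Then so do its normal derivatives, and Euler's identity gives $v\in I^{m+1}$. Hence $v=0$. ∎

**Lemma 4.** *Let $v\in\mathcal F$ be homogeneous and polynomial in $a$. If $Q_iv=0$ for all $i$ and $a$, then $v\in\mu_k(W^k)$ for every $k\ne-h^\vee$.*

*Proof.* Fix the weight of $v$. In PBW bases, $d$ and the map $V^k\to\mathcal F$ are finite matrices polynomial in $k$. By (A), the kernel of $d$ has constant dimension, so these kernels form a vector bundle. By Lemma 3, their images form an algebraic subbundle of a trivial bundle over $\mathbb C\setminus\{-h^\vee\}$. By (B), the section $v$ lies in this subbundle on a Zariski dense set, hence everywhere. ∎

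## 3. Functions of two superpoints

### 3.1 A dictionary

Let $Z_j=(z_j,\theta_j)$ with $z_1>z_2$, and put $Z_{12}=Z_1-Z_2$ and $D_j=\partial_{\theta_j}+\theta_j\partial_{z_j}$. Use the coordinates
$$x=\tfrac12(z_1+z_2),\quad\theta=\tfrac12(\theta_1+\theta_2),\quad y=\tfrac12Z_{12},\quad\eta=\tfrac12(\theta_1-\theta_2).$$
Write $X=(x,\theta)$. On functions, $D$ means $\partial_\theta+\theta\partial_x$.

When the denominators are nonzero, define
$$\iota_{b,s}(\eta^e\,v\,q^n)=\eta^e\,v[X]\,\frac{y^{s+n}}{[1]_{b,s}\cdots[n]_{b,s}}\qquad(e=0,1).$$
Setting $x=\theta=0$ shows that $\iota_{b,s}$ is injective. It commutes with every $Q_i$.

Give $x,y$ degree $1$ and $\theta,\eta$ degree $\frac12$. For $F\in\mathcal M$, the weight $\Delta$ component of $\iota_{b,s}F$ is $y^s$ times a homogeneous polynomial of degree $\Delta$. It involves only the brackets $[n]_{b,s}$ with $n\le\Delta$.

**Lemma 5.** *Let $E_i=e^{\phi_i}[Z_1]\,e^{\phi_i}[Z_2]$. Then*
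$$\iota_{b,s}\,\mathsf E_i(b,s)=E_i\,\iota_{b,s},\qquad 2\Big(D_1D_2+\frac b{Z_{12}}\Big)\iota_{b,s}=(s+b)\,\iota_{-b,s-1}\,\mathsf H.$$

*Proof.* We have $Z_{1,2}=(x\pm y\pm\eta\theta,\ \theta\pm\eta)$, so $v[Z_{1,2}]=e^{\pm(y\partial_x+\eta D)}v[X]$. Also $\iota_{b,s}$ turns $y_{b,s}$ into multiplication by $y$. This gives the first identity.

The chain rule gives $2D_{1,2}=(D+2\eta\partial_y)\pm(\partial_\eta+\eta\partial_x)$. Hence, for functions $A,B$ of $x,\theta,y$,
$$2\Big(D_1D_2+\frac b{Z_{12}}\Big)(A+\eta B)=\Big(\partial_y+\frac by\Big)A-DB+\eta\Big(D^3A-\Big(\partial_y-\frac by\Big)B\Big).$$
The Dunkl-type operator $\partial_y+(-1)^nb/y$ sends $y^{s+n}$ to $[n]_{b,s}y^{s+n-1}$. The second identity follows from $[n]_{-b,s-1}=[n-1]_{b,s}$ and $[0]_{b,s}=s+b$. ∎

### 3.2 The operator $\mathsf K_b$ as an integral

For $T_j=(t_j,\tau_j)$ put
$$K=\frac{(Z_1-Z_2)(T_1-T_2)}{(Z_1-T_1)(Z_1-T_2)(T_1-Z_2)(T_2-Z_2)},$$
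$$(I_bG)(Z_1,Z_2)=\frac{4^b}{2\Gamma(1-b)^2}\int_{z_1>t_1>t_2>z_2}\partial_{\tau_1}\partial_{\tau_2}\big(K^b\,G(T_1,T_2)\big)\,dt_1dt_2.$$
Let $\gamma_b(p)=2^p\,\Gamma(\frac{p+b+2}2)\Gamma(\frac{p-b+1}2)$. Then
$$\gamma_b(p)=(p+b)\,\gamma_{-b}(p-1),\qquad\gamma_{-b-1}=\gamma_b.\tag{5}$$

**Lemma 6.** *Let $\operatorname{Re}b<-2$, and let $s$ be real and large compared with $|b|$. Then*
$$I_b\,\iota_{b,s}=\frac{\gamma_b(s)}{\gamma_{-b}(s+1-2b)}\;\iota_{-b,\,s+1-2b}\,\mathsf K_b.\tag{6}$$

*Proof.* Working in one weight, we may replace the coefficients $v[X]$ by arbitrary polynomials in $x,\theta$.

*Reduction to one point.* The kernel $K$ is invariant under simultaneous translations and supertranslations of its four points, and the integrand vanishes on the boundary. So $I_b$ commutes with translations in $x$ and with
$$\textstyle\sum_j(\partial_{\theta_j}-\theta_j\partial_{z_j})=\partial_\theta-\theta\partial_x.$$
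The right side of (6) does too. It therefore suffices to compare the two sides at $x=\theta=0$. By homogeneity we may take $y=1$, so that $Z_1=(1,\eta)$ and $Z_2=(-1,-\eta)$.

Write $t_{1,2}=u\pm v$ and $\tau_{1,2}=\vartheta\pm\zeta$. The coordinates $(x,\theta,y,\eta)$ of the pair $(T_1,T_2)$ are $(u,\vartheta,v+\vartheta\zeta,\zeta)$. The integral becomes $\int du\,dv$ of the coefficient of $\vartheta\zeta$, over the triangle $v>0$, $|u|+v<1$. Put
$$\Lambda=(1-t_1^2)(1-t_2^2)=(1+u^2-v^2)^2-4u^2.$$
Since $(Z_1-T_j)(T_j-Z_2)=1-t_j^2-2\eta\tau_j$, we have
$$K^b=4^b(v+\vartheta\zeta)^b\Big(\Lambda^{-b}+4b\Lambda^{-b-1}\eta\big((1-u^2-v^2)\vartheta+2uv\zeta\big)\Big).\tag{7}$$

*A Selberg integral.* Put $c_r(b)=(2r)!\,(1-b)_r/r!$, where $(\cdot)_r$ is the rising factorial. We claim that
$$M_b(r,p):=\frac{16^b}{2\Gamma(1-b)^2}\int\Lambda^{-b}u^{2r}v^{b+p}\,du\,dv=c_r(b)\,\frac{\gamma_{-b}(p)}{\gamma_{-b}(p+2-2b+2r)}.\tag{8}$$
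On the half $u>0$, substitute $u^2=\xi_1\xi_2$ and $v^2=(1-\xi_1)(1-\xi_2)$ with $1>\xi_1>\xi_2>0$. Then $\Lambda=(\xi_1-\xi_2)^2$ and $4uv\,du\,dv=(\xi_1-\xi_2)\,d\xi_1d\xi_2$. Put $\lambda=r+\frac12$, $\nu=\frac{b+p+1}2$ and $g=\frac12-b$. Selberg's formula [AAR, Theorem 8.1.1] evaluates the integral in (8) as
$$\frac12\int_{\xi_1>\xi_2}(\xi_1-\xi_2)^{2g}\prod_j\xi_j^{\lambda-1}(1-\xi_j)^{\nu-1}d\xi_j=\frac{\Gamma(\lambda)\Gamma(\lambda+g)\Gamma(\nu)\Gamma(\nu+g)\Gamma(2g)}{2\,\Gamma(\lambda+\nu+g)\Gamma(\lambda+\nu+2g)\Gamma(g)}.$$
Now (8) follows from $\Gamma(2g)/\Gamma(g)=4^{-b}\Gamma(1-b)/\sqrt\pi$ and $\Gamma(r+\frac12)=\sqrt\pi\,(2r)!/(4^rr!)$.

*Comparison.* By (7), the values of $I_b$ at our point are
$$\begin{aligned}
x^{2r}y^p&\mapsto(b+p)M_b(r,p-1),&\qquad\theta x^{2r+1}y^p&\mapsto-\tfrac1{2b}\,\eta\,M_{b+1}(r+1,p),\\
\eta x^{2r}y^p&\mapsto-(p+2+2r-3b)\,\eta\,M_b(r,p),&\eta\theta x^{2r}y^p&\mapsto-M_b(r,p).
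\end{aligned}$$
For the third value, integrate by parts using
$$4b\Lambda^{-b-1}(1-u^2-v^2)=(u\partial_u+v\partial_v+4b)\Lambda^{-b}.$$
Powers of $x$ of the other parity give $0$, by the symmetry $u\mapsto-u$.

Put $e_p^\pm=y^p/\gamma_{\pm b}(p)$, $p^*=p+1-2b$ and $c_r=c_r(b)$. Use (5), (8) and $c_{r+1}(b+1)=-2b(2r+1)c_r$. The four values become
$$\begin{aligned}
x^{2r}e^+_p&\mapsto c_r\,e^-_{p^*+2r},&\qquad\theta x^{2r+1}e_p^+&\mapsto(2r+1)c_r\,\eta\,e^+_{p^*+2r+1},\\
\eta x^{2r}e_p^-&\mapsto-c_r\,\eta\,e^+_{p^*+2r},&\eta\theta x^{2r}e^-_p&\mapsto-c_r\,e^-_{p^*+2r+1}.
\end{aligned}$$
On the other side, $\mathsf K_b=\mathsf H\sum_r\frac{(1-b)_r}{r!}q^{2r}\partial^{2r}$. At $x=\theta=0$ it sends
$$x^{2r}\mapsto c_rq^{2r},\quad\theta x^{2r+1}\mapsto(2r+1)c_r\eta q^{2r+1},\quad\eta x^{2r}\mapsto-c_r\eta q^{2r},\quad\eta\theta x^{2r}\mapsto-c_rq^{2r+1},$$
and it sends the other monomials to $0$. By (5), $\iota_{b,s}(q^n)=\gamma_b(s)\,e^{\pm}_{s+n}$ and $\iota_{-b,s^*}(q^n)=\gamma_{-b}(s^*)\,e^{\mp}_{s^*+n}$, with the upper signs for even $n$. This proves (6). ∎

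### 3.3 A residue formula

Write $\operatorname{Res}_{T=Z_j}=\operatorname{res}_{t=z_j}\partial_\tau$ for $T=(t,\tau)$. This is an odd operator.

**Lemma 7.** *For each integer $m\ge1$ there is a constant $C_m\neq0$ such that, for $F\in\mathcal M$,*
$$C_m\operatorname*{Res}_{T_1=Z_1}\operatorname*{Res}_{T_2=Z_2}K^m\,(\iota_{m,s}F)(T_1,T_2)=\prod_{l=0}^{2m-2}\big(s-l+(-1)^lm\big)\cdot\iota_{-m,\,s+1-2m}\mathsf K_mF.\tag{9}$$
*In a given weight, this holds for every $s$ at which the brackets in the denominators are nonzero.*

*Proof.* Fix a weight and a very large $s$. We continue (6) analytically in $b$ over the disc $|b|<m+3$. Put $\xi_1=z_1-t_1$ and $\xi_2=t_2-z_2$. Then
$$\frac{(Z_1-T_1)^{-b}}{\Gamma(1-b)}=\frac{\xi_1^{-b}}{\Gamma(1-b)}-\theta_1\tau_1\frac{\xi_1^{-b-1}}{\Gamma(-b)},$$
and similarly for $(T_2-Z_2)^{-b}$.

The rest of the integrand contains a high power of $t_1-t_2$, and $t_1-t_2\le\min(z_1-t_2,\,t_1-z_2)$. Extended by zero, it is therefore compactly supported on the closed quadrant $\xi_1,\xi_2\ge0$, with as many continuous derivatives as we need. It is analytic near $\xi_1=\xi_2=0$.

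By integration by parts, the distribution $\xi_+^{-b}/\Gamma(1-b)$ continues analytically in $b$. At $b=m$ it equals
$$\delta^{(m-1)}:\ \varphi\mapsto(-1)^{m-1}(m-1)!\operatorname{res}_{\xi=0}\xi^{-m}\varphi.$$
So at $b=m$, integration against $(Z_1-T_1)^{-b}/\Gamma(1-b)$ becomes a nonzero multiple of the residue against $(Z_1-T_1)^{-m}$. The same holds for $T_2$. By (5), the scalar in (6) becomes the product in (9).

This proves (9) for large $s$. After division by $y^s$, both sides are rational in $s$. ∎

## 4. Screening invariance

**Proposition 8.** *For all $i$ and $a$ we have $Q_i\mathsf W=0$. In type D we also have $Q_iP=0$.*

### 4.1 Type D

For $i<N$,
$$(D+\psi_i)(D+\psi_{i+1})=\partial+(\psi_i-\psi_{i+1})D+J_{i+1}+\psi_i\psi_{i+1}.$$
Since $(\alpha_i,\phi_i)=(\alpha_i,\phi_{i+1})=a_i$, formula (3) gives
$$Q_i(\psi_i-\psi_{i+1})=0,\qquad Q_i(\psi_i\psi_{i+1})=a_i(\psi_i-\psi_{i+1})S_i=-Q_iJ_{i+1}.$$
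Hence $Q_iP=0$ for $i<N$. The automorphism $\phi_N\mapsto-\phi_N$ sends $P$ to $-P$ and interchanges $Q_{N-1}$ and $Q_N$. So $Q_NP=0$ as well.

Let $Y(P,Z)$ be the superfield of $P$. All coefficients of $Y(P,Z_1)Y(P,Z_2)\cdot1$ lie in the subalgebra $\bigcap_i\ker Q_i$. For each $i$ there is only one possible Wick contraction, between the two factors containing $\psi_i$, and it equals $a_i/Z_{12}$. Also
$$(D_1+\psi_i[Z_1])(D_2+\psi_i[Z_2])=E_i^{-1}D_1D_2E_i.$$
Take $a\notin\mathbb Z$, so that no bracket vanishes. Lemma 5 gives
$$Y(P,Z_1)Y(P,Z_2)\cdot1=\pm\prod_{i=1}^N\Big[E_i^{-1}\Big(D_1D_2+\frac{a_i}{Z_{12}}\Big)E_i\Big]\cdot1=\pm\prod_{i=1}^N\frac{s_i+a_i}2\cdot\iota_{a_0,s_0}\mathsf W.$$
The scalar is nonzero, so $Q_i\mathsf W=0$. By polynomiality this holds for all $a$.

### 4.2 Type B, $i<N$

Here and in §4.3, write
$$\omega(T)=S_i[T]\,\big((T-Z_1)(T-Z_2)\big)^{-m}.$$

The operator $Q_i$ commutes with $\mathsf R_1,\dots,\mathsf R_{i-1}$. So it suffices to show that $Q_i\mathsf R_i\mathsf R_{i+1}F=0$ for every fixed $F\in\mathcal M$ whose coefficients lie in $\mathcal F$ and do not involve $\phi_i$ or $\phi_{i+1}$.

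Regard $a_i=-a_{i+1}$ and $s=s_{i+1}$ as independent parameters. Each coefficient of $Q_i\mathsf R_i\mathsf R_{i+1}F$ is polynomial in them. We may therefore assume that $a_i=m\ge3$ is an integer and that $s$ is real and much larger than $m$.

By Lemma 5, Lemma 6 with $b=-m$, and Lemma 7, the function $\iota_{-m,s+2}\mathsf R_i\mathsf R_{i+1}F$ is a nonzero multiple of
$$E_i\operatorname*{Res}_{T_1=Z_1}\operatorname*{Res}_{T_2=Z_2}K^m\,S_i[T_1]S_i[T_2]\,(I_{-m}\widehat F)(T_1,T_2),\qquad\widehat F=E_{i+1}^{-1}\,\iota_{-m,s}F.$$
The substitution $\sigma_U$ acts on the factors as follows.

- It fixes $S_i[T]$, because $\alpha_i$ is isotropic.
- It multiplies $E_i$ by $((U-Z_1)(U-Z_2))^{-m}$.
- It multiplies $\widehat F(V_1,V_2)$ by $((U-V_1)(U-V_2))^m$.

In each weight the result is rational in $u$, with poles only at $z_1$ and $z_2$. So applying $Q_i$ gives, up to sign,
$$E_iZ_{12}^m\sum_{j=1}^2\operatorname*{Res}_{U=Z_j}\operatorname*{Res}_{T_1=Z_1}\operatorname*{Res}_{T_2=Z_2}\omega(U)\omega(T_1)\omega(T_2)\,G(U;T_1,T_2).\tag{10}$$
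Here $V_l=(v_l,\nu_l)$ and
$$G=\int_{t_1>v_1>v_2>t_2}\partial_{\nu_1}\partial_{\nu_2}\Big(\prod_{l=1}^2\big[(U-V_l)(T_1-V_l)(T_2-V_l)\big]^m\frac{\widehat F(V_1,V_2)}{(V_1-V_2)^m}\Big)dv_1dv_2.$$
In each weight, $G$ is a polynomial times a power of $t_1-t_2$, so it is analytic where the residues are taken. The key point is that *its integrand is symmetric in $U,T_1,T_2$*.

Consider the term $j=1$ of (10). The residues in $U$ and $T_1$ anticommute, so we may replace $G$ by
$$\tfrac12\big(G(U;T_1,T_2)-G(T_1;U,T_2)\big).$$
The two integrals differ only in the upper limit of $v_1$. Their difference has the form
$$\int_u^{t_1}\partial_{\nu_1}\big((U-V_1)^m(T_1-V_1)^m\,h\big)\,dv_1,$$
with $h$ analytic near $u=t_1=v_1=z_1$, $t_2=z_2$.

Since $\nu_1^2=0$, this difference vanishes to total order at least $2m$ in $(u-z_1,\,t_1-z_1)$. Since $\theta_1^2=0$, every Laurent monomial of $\omega(U)\omega(T_1)$ in these two variables has total degree at least $-2m-1$. The product thus has no term of total degree $-2$, and the double residue is zero.

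The term $j=2$ vanishes in the same way, by interchanging $U$ with $T_2$ and using the lower limit of $v_2$.

### 4.3 Type B, $i=N$

The operator $Q_N$ commutes with $\mathsf R_1,\dots,\mathsf R_{N-1}$. So we must show that it kills the coefficient of $\mathsf R_N\cdot1$ of any given weight $\Delta$. By polynomiality we may assume that $a=m$ is an **odd** integer with $m>\Delta$.

For $1\le n<m$, the brackets $[n]_{m,0}$ and $[n]_{-m,1-2m}$ are nonzero. Since $m$ is odd, the product in (9) is nonzero at $s=0$. So Lemma 7 applies in weight $\Delta$ with $s=0$.

Now $\sigma_U$ multiplies $S_N[T]$ by $(U-T)^m$, and $E_N$ by $((U-Z_1)(U-Z_2))^{-m}$. Put
$$\Omega_{jj'j''}=\operatorname*{Res}_{U=Z_j}\operatorname*{Res}_{T_1=Z_{j'}}\operatorname*{Res}_{T_2=Z_{j''}}\omega(U)\omega(T_1)\omega(T_2)\big[(U-T_1)(U-T_2)(T_1-T_2)\big]^m.$$
In weight $\Delta-\frac12$, the function $Q_N\,\iota_{-m,1-2m}(\mathsf R_N\cdot1)$ is then a nonzero multiple of
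$$E_NZ_{12}^m\,(\Omega_{112}+\Omega_{212}).\tag{11}$$

The integrand is antisymmetric in $U,T_1,T_2$ and has no poles on the diagonals. The residues anticommute. Hence $\Omega_{jj'j''}$ is symmetric in its indices.

Expand at $u=t_1=t_2=z_1$. The product of the three $\omega$'s has total degree at least $-3m-1$. The last factor has total degree at least $3m-1$, since any two of $\upsilon\tau_1,\upsilon\tau_2,\tau_1\tau_2$ have product zero. There is thus no term of degree $-3$, and $\Omega_{111}=0$. Likewise $\Omega_{222}=0$. Therefore
$$3(\Omega_{112}+\Omega_{212})=\sum_{j,j',j''}\Omega_{jj'j''}.$$

The right side is a coefficient in the expansion of the integrand at $u=t_1=t_2=\infty$. So each weight component of (11) is a polynomial in the coordinates of $Z_1,Z_2$. But by §3.1, the component in question is homogeneous of degree $1-2m+\Delta<0$. It must be zero. Setting $x=\theta=0$ shows that $Q_N$ kills the weight $\Delta$ coefficient of $\mathsf R_N\cdot1$.

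This proves Proposition 8. ∎

## 5. Free generation

Give $\partial^r\psi_i$ and $\partial^rJ_i$ *order* $r$. The elements of positive order span a $D$-stable ideal. The quotient is $\overline{\mathcal F}=\mathbb C[J_i,\psi_i]$, on which $D\psi_i=J_i$ and $DJ_i=0$. Write $\bar v$ for the class of $v$, identified with its part of order zero.

**Proposition 9.** *Let $g_1,\dots,g_N$ be the elements listed in Theorem 1. Take a point where all $\psi_i=0$ and the $J_i^2$ are distinct and nonzero. For every $a$, the $2N$ functions $\bar g_n,D\bar g_n\in\overline{\mathcal F}$ have linearly independent differentials at this point.*

*Proof.* We first prove this for the list $w_1,\dots,w_N$, in both types.

Put $(\chi_i,j_i)=(2\psi_i,2J_i)$ in type B and $(\chi_i,j_i)=(-2\psi_i,-2J_i)$ in type D. Modulo positive order, $\mathsf E_i$ is multiplication by $e^{2\phi_i}$. The conjugation in $\mathsf R_i$ therefore replaces $D$ by $D-\chi_i$ and $\partial$ by $-j_i$. Hence
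$$\overline{\mathsf W}=\rho\,(A_0+\eta B_0),$$
where $\rho=\prod_i(1-q^2j_i^2)^{a_i-1}$ in type B and $\rho=1$ in type D. Here $(A_N,B_N)=(1,0)$ and
$$A_{i-1}=A_i-q(D-\chi_i)B_i,\qquad B_{i-1}=-qj_i(D-\chi_i)A_i-B_i.\tag{12}$$
Put $C_i=A_i-qDB_i$ and $O_i^\pm=DA_i\pm B_i$. Then (12) gives
$$A_{i-1}\equiv C_i,\qquad C_{i-1}\equiv(1-q^2j_i^2)A_i\pmod{\chi_1,\dots,\chi_N},\tag{13}$$
$$O^\pm_{i-1}=(1\mp qj_i)\,O_i^\mp+\chi_i\big(C_i-(1\mp qj_i)A_i\big).\tag{14}$$
At $\chi=0$ the Jacobian matrix splits into an even block and an odd block.

*The even block.* The $N$ even functions are the coefficients of $q^{2r}$ in $\rho A_0$ for $2\le2r\le N$, and in $\rho(A_0-C_0)$ for $2\le2r\le N+1$. Let $\mathcal B$ be the algebra generated by their restrictions to $\chi=0$. There (13) gives
$$A_0=\prod_{i\text{ even}}(1-q^2j_i^2),\qquad C_0=\prod_{i\text{ odd}}(1-q^2j_i^2).$$
Put $p_r=\sum_{i\text{ odd}}j_i^{2r}$ and $p'_r=\sum_{i\text{ even}}j_i^{2r}$. Taking the logarithm of
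$$\frac{C_0}{A_0}=1-\frac{\rho(A_0-C_0)}{\rho A_0}$$
shows that $p_r-p_r'\in\mathcal B$ for $2r\le N+1$.

The coefficient of $-q^{2r}/r$ in $\log(\rho A_0)$ is $a_1(p_r-p_r')-p_r$ in type B and $p_r'$ in type D. So $p_r'\in\mathcal B$ for $r\le\lfloor N/2\rfloor$. As the $p'_r$ are power sums in $\lfloor N/2\rfloor$ variables, all of them lie in $\mathcal B$. Then $p_r\in\mathcal B$ for $r\le\lceil N/2\rceil$.

These $N$ power sums have nonzero Jacobian at our point, by the Vandermonde formula. By the chain rule, the even block is invertible.

*The odd block.* The $N$ odd functions are the coefficients of $q,\dots,q^N$ in $\rho\,O_0^+$. Multiplication by $\rho$ is a unitriangular change, so we may drop $\rho$. Put $\tilde\jmath_i=(-1)^{i-1}j_i$. By (14), the part of $O_0^+$ linear in $\chi$ is $\sum_i\chi_ih_i(q)$, where
$$h_i(q)=\big(C_i-(1-q\tilde\jmath_i)A_i\big)\big|_{\chi=0}\ \prod_{l<i}(1-q\tilde\jmath_l).$$
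Each $h_i$ lies in the span of $q,\dots,q^N$, since $O_0^+$ does by (12).

We have $h_i(1/\tilde\jmath_l)=0$ for $l<i$. Also $h_i(1/\tilde\jmath_i)\ne0$, because $C_i|_{\chi=0}$ is a product of factors $1-q^2j_l^2$ with $l>i$. So the $h_i$ are linearly independent, and the odd block is invertible.

*Replacing $w_N$ by $P$ in type D.* In $\overline{\mathcal F}$ put $P_{N+1}=1$ and $P_i=(D+\psi_i)P_{i+1}$. Since $D^2=0$ there,
$$\begin{aligned}
J_i(D+2\psi_i)(P_{i+1}^2)&=2P_i\,DP_i&&\text{if $P_{i+1}$ is even},\\
(D+2\psi_i)(P_{i+1}DP_{i+1})&=P_i^2&&\text{if $P_{i+1}$ is odd}.
\end{aligned}$$
Following the top power of $q$ through (12), we see that $\bar w_N$ is a scalar multiple of $\bar P^2$ or of $\bar P\,D\bar P$. So the differentials of $\bar w_N$ and $D\bar w_N$ lie in the span of those of $\bar P$ and $D\bar P$. The new list of $2N$ differentials still spans the cotangent space, and is therefore independent. ∎

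**Proof of Theorem 1.** By Lemma 3, $\mu_k$ is injective. By Proposition 8 and Lemma 4, its image contains every $w_n$, and contains $P$ in type D.

Let $v_1,\dots,v_{2N}$ be the elements $g_n,Dg_n$. The part of $\partial^rv_l$ of lowest order is $\partial^r\bar v_l$, where $\bar v_l$ is regarded as an element of $\mathcal F$. Extend the point of Proposition 9 by setting all variables of positive order to zero. At this point, for any $r_0$, the Jacobian of the $\partial^r\bar v_l$ with $r\le r_0$ is block diagonal, and each block is the invertible matrix of Proposition 9. Hence the $\partial^r\bar v_l$ generate a free supercommutative algebra.

By Wick's theorem, the normally ordered product of two monomials is their supercommutative product plus terms of higher order. Indeed, a contraction removes two factors of orders $r,r'$ and adds at least $r+r'+1$ derivatives.

So the ordered monomials in the $\partial^rv_l$ have linearly independent lowest-order parts, and are themselves linearly independent. By (A), their number in each weight is the dimension of that weight space of $W^k$. They therefore form a basis of $\mu_k(W^k)$. ∎

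## 6. Proof of Theorem 2

We use the following standard facts about $W^k(\mathfrak{so}_{2N+1})$ and $W^\ell(\mathfrak{sp}_{2N})$.

- At every level, both are freely generated in weights $2,4,\dots,2N$. Both are kernels of BRST differentials that are polynomial in the level [FB, Chapter 15].
- Their Miura maps are injective at every level [Ar, Theorem 5.17 and Remark 5.18], [Na, Theorem 2.1].
- For generic $a$, the Miura image of the first is $\bigcap_i\ker Q_i\subset\mathcal F^0$. By Feigin–Frenkel duality, so is that of the second, after rescaling its free fields [FB, §15.4].

Here $Q_i$ is given by (3) with all odd variables and $\partial_\upsilon$ omitted. The data are $(\phi_i,\phi_l)=a\delta_{il}$, $\alpha_i=\phi_i-\phi_{i+1}$ for $i<N$, and $\alpha_N=\phi_N$.

The proof of Lemma 4 now applies to both algebras. It remains to prove screening invariance and independence. Below, $K$, $E_i$ and $\omega$ have all odd variables set to zero.

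**The residue formula.** By (8) and translation invariance, for a series $F$ in $q^2$ we have
$$\frac{4^{b-1}}{\Gamma(1-b)^2}\int_{z_1>t_1>t_2>z_2}K^b\,\iota_{-b,s}F\;dt_1dt_2=\frac{\gamma_{-b}(s)}{\gamma_{-b}(s+2-2b)}\,\iota_{-b,s+2-2b}(1-q^2\partial^2)^{b-1}F.$$
Continuing to $b=m$ as in Lemma 7 gives, with $C'_m\neq0$,
$$C_m'\operatorname*{res}_{t_1=z_1}\operatorname*{res}_{t_2=z_2}K^m\,\iota_{-m,s}F=\prod_{l=0}^{2m-3}\big(s-l-(-1)^lm\big)\cdot\iota_{-m,s+2-2m}(1-q^2\partial^2)^{m-1}F.\tag{15}$$

**The case $i<N$.** As in §4.2, we may take $a=m$ to be a positive integer and $s=s_{i+1}$ large. Apply (15) to both $\mathsf R_i^0$ and $\mathsf R^0_{i+1}$. Now $\sigma_u$ multiplies $S_i[t]$ by $(u-t)^{2m}$, and $\widehat F(v_1,v_2)$ by $((u-v_1)(u-v_2))^{-m}$. We obtain (10), with ordinary residues and with
$$G(u;t_1,t_2)=\big[(u-t_1)(u-t_2)(t_1-t_2)\big]^{2m}\operatorname*{res}_{v_1=t_1}\operatorname*{res}_{v_2=t_2}\frac{(v_1-v_2)^m\,\widehat F(v_1,v_2)}{\prod_{l}\big[(u-v_l)(t_1-v_l)(t_2-v_l)\big]^m}.$$
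The double residue has poles of order at most $2m-1$ at $u=t_1$ and $u=t_2$. So $G$ is polynomial in $u$.

Ordinary residues commute, so in the term $j=1$ we may symmetrize $G$ in $u$ and $t_1$. The sum of the residues at $v_1=t_1$ and $v_1=u$ is an integral over a fixed small circle around $z_1$, and is analytic in $u,t_1$. Thus the symmetrization is divisible by $(u-t_1)^{2m}$. Since $\omega(u)\omega(t_1)$ has total degree at least $-2m$, the double residue at $z_1$ vanishes. The term $j=2$ is treated in the same way.

**The case $i=N$.** Fix a weight $\Delta$ and take $a=m>\Delta$ **even**. The brackets $[n]_{-m,0}$ and $[n]_{-m,2-2m}$ are nonzero for $1\le n<m$. The product in (15) is nonzero at $s=0$. We obtain (11), with ordinary residues.

The integrand is now symmetric and the residues commute, so $\Omega_{jj'j''}$ is again symmetric. At a triple point the integrand has total degree at least $0$, so $\Omega_{111}=\Omega_{222}=0$. As in §4.3, the relevant component is a polynomial that is homogeneous of degree $2-2m+\Delta<0$. It vanishes.

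Thus $Q_i$ kills $(a-1)w^0_{2r}$, and hence $w^0_{2r}$, for all $a$.

**Independence.** Modulo positive order, (2) reads
$$1+(a-1)\sum_r\bar w^0_{2r}q^{2r}=\prod_i(1-4q^2J_i^2)^{a-1}.$$
So for every $a$, including $a=1$,
$$\bar w^0_{2r}=-\frac{4^r}r\sum_iJ_i^{2r}+(\text{a polynomial in the lower power sums of the }J_i^2).$$
The first $N$ of these have nonzero Jacobian. The last two paragraphs of the proof of Theorem 1, with the block-diagonal Jacobian argument preceding them, now give free generation. ∎
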